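\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Fast volatility models by smooth correctors]{Large deviations for fast
stochastic volatility models: a short proof by smooth correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bardi, Cesaroni and Ghilli proved that a logarithmic functional of a diffusion with
fast periodic volatility converges to the solution of a first order Hamilton--Jacobi
equation, whose Hamiltonian takes three forms according to the ratio of the time
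scales. We give a short proof of this theorem. We obtain smooth correctors from
linear elliptic equations, even in the regime where the cell problem is of first
order. The passage to the limit is then one application of It\^o's formula, the same
in all regimes. The large deviation principle follows.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the two-scale diffusion
\begin{equation}\label{sde}
\begin{cases}
dX_t=\eps\,\phi(X_t,Y_t)\,dt+\sqrt{2\eps}\,\sigma(X_t,Y_t)\,dW_t, & X_0=x\in\R^n,\\
dY_t=\eps^{1-\alpha}b(Y_t)\,dt+\sqrt{2\eps^{1-\alpha}}\,\tau(Y_t)\,dW_t, & Y_0=y\in\R^m,
\end{cases}
\end{equation}
with $\eps$ small, coefficients periodic in $y$, and $\tau$ non-degenerate. One may
think of $X$ as a vector of log-prices over a short horizon and of $Y$ as a fast
factor driving their volatility. The large deviations of $X_t$ are encoded in
\begin{equation}\label{veps}
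v^\eps(t,x,y):=\eps\log E\big[e^{h(X_t)/\eps}\big],\qquad h\in BC(\R^n).
\end{equation}
The main result of Bardi, Cesaroni and Ghilli \cite[Theorems 6.1 and 6.2]{BCG} is
that, for $\alpha>1$, $v^\eps$ converges to the viscosity solution of
\begin{equation}\label{limit}
v_t-\bar H(x,Dv)=0\quad\text{for }t>0,\qquad v(0,\cdot)=h.
\end{equation}
The effective Hamiltonian $\bar H$ comes from a cell problem. This problem is linear
in the supercritical case $\alpha>2$, nonlinear and of second order in the critical
case $\alpha=2$, and of first order in the subcritical case $\alpha<2$.

We give a short proof, based on three observations. First, if a test function
$\psi(t,x)$ is perturbed by $\eps^{\alpha/2}w(y)$, then in every regime It\^o's
formula produces the expression
\[
\lambda Lw+|f+\tau^TDw|^2,\qquad \lambda=\eps^{1-\alpha/2},\quad f=\sigma^TD\psi,
\]
where $L$ is the generator of the unscaled fast process. The regimes are
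$\lambda\to\infty$, $\lambda=1$ and $\lambda\to0$. Second, it is better to let the
corrector $w$ depend on $\lambda$ than to take it from the limiting cell problem.
For $\lambda\le1$ the expression is made constant by $w=\lambda\log g$, with $g$ a
positive eigenfunction of a linear operator. For large $\lambda$ a Poisson equation
makes it almost constant. So the correctors are always of class $C^2$, although the
first order cell problem has in general only Lipschitz solutions. Third, the
expression is jointly convex in $(f,w)$. Hence $\bar H$ is a convex function of the
whole field $\sigma^T(x,\cdot)p$, and this gives the comparison principle for
\eqref{limit} in all regimes at once.

The proof in \cite{BCG} characterises $v^\eps$ as the viscosity solution of a
nonlinear degenerate parabolic equation \cite{DLL}. It solves three cell problems by
vanishing discount, using ergodic control theory \cite{AL} and a Bernstein estimate.
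It proves comparison case by case, by means of \cite{DLL,BP,CDL}, and refers to the
singular perturbation theory of \cite{ABM} for the passage to the limit. We use
neither the equation for $v^\eps$ nor any of these results. From the theory of second
order equations we need only the two linear facts in Theorem \ref{linear}. For
$\alpha\ge2$ no further estimate is required, and for $\alpha<2$ we need one
Lipschitz bound, which we prove by calculus.

Our statement allows any $\alpha>0$. In the critical case, the 2014 version of
\cite{BCG} assumes in addition that $\sigma$ is independent of $x$ (with $h$
uniformly continuous), or non-degenerate, or such that $\tau\sigma^T=0$. We assume
none of these.

\smallskip
The individual devices have earlier sources. Perturbed test functions are due to
Evans \cite{E}, and relaxed semilimits to Barles and Perthame. The description of the
critical Hamiltonian as a principal eigenvalue is noted in \cite[Remark 3]{BCG}, and
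it is central to the approach of Feng and Kurtz \cite{FK}; see also \cite{FFK,KS}.
The first order cell problem goes back to \cite{LPV}, and its approximation by
logarithms of periodic eigenfunctions is found, for instance, in \cite{PR}. Lemma
\ref{lip} is an instance of the weak Bernstein method \cite{B}, in the form used in
\cite{AT}. Multiplying a supersolution by a constant close to $1$ is a standard use
of convexity \cite{BP,DLL,FK}. We also recall an inequality of the form \eqref{key},
and its use for comparison, from the journal version of \cite{BCG} and from Ghilli's
extension to non-periodic fast variables \cite{G}. We therefore claim no priority for
that inequality or for the removal of the extra hypotheses. Our contribution is the
reduction of all three regimes to one argument with smooth correctors. A different
approach to such problems, by weak convergence of controlled processes, is developed
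in \cite{DS,S}.

Section \ref{s:model} contains the assumptions and the It\^o computation. Correctors
are constructed in Sections \ref{s:crit}, \ref{s:super} and \ref{s:sub}, and
comparison is proved in Section \ref{s:comp}. The convergence result is Theorem
\ref{main}, and Section \ref{s:ldp} deduces the large deviation principle. Appendix
\ref{a:tools} states the classical results that we quote. Appendix \ref{a:formulas},
which is not used in the proofs, recovers the representation formulas for $\bar H$.

\section{The fast volatility problem}\label{s:model}

\subsection{The model}
We keep the standing assumptions of \cite{BCG} on the coefficients. The Brownian
motion $W$ is $r$-dimensional, and $\sigma$ and $\tau$ are matrices of size
$n\times r$ and $m\times r$. The maps $\phi,\sigma,b,\tau$ are bounded, Lipschitz,
and $\Z^m$-periodic in $y$. For some $\theta>0$,
\[
|\tau^T(y)q|^2\ge\theta|q|^2\qquad\text{for all }y,q\in\R^m.
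\]
We fix $\alpha>0$ and a bounded continuous function $h$, and take $0<\eps\le1$. Then
\eqref{sde} defines a strong Markov process, and $|v^\eps|\le\|h\|$, where
$\|\cdot\|$ is the supremum norm.

Let $\cF$ be the space of periodic Lipschitz maps $f:\R^m\to\R^r$. For $f\in\cF$,
$\lambda>0$ and periodic $w\in C^2(\R^m)$, put
\[
Lw:=\tr(\tau\tau^TD^2w)+b\cdot Dw,\qquad
G_\lambda[f,w]:=\lambda Lw+|f+\tau^TDw|^2 .
\]
Whenever $\eps$ is present, $\lambda$ stands for $\eps^{1-\alpha/2}$.

\subsection{The log-transform}
Let $\psi(t,x)$ be of class $C^2$, let $w\in C^2(\R^m)$ be periodic, and set
\[
\psi^\eps(t,x,y):=\psi(t,x)+\eps^{\alpha/2}w(y),\qquad
M_s:=\exp\big(\psi^\eps(t-s,X_s,Y_s)/\eps\big).
\]
Since $\psi^\eps$ has no mixed derivatives in $x$ and $y$, It\^o's formula gives
\begin{equation}\label{ito}
dM_s=M_s\Big(\eps^{-1}R\,ds+\sqrt{2/\eps}\,(\sigma^TD\psi+\tau^TDw)\cdot dW_s\Big),
\end{equation}
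where the coefficients are evaluated at $(t-s,X_s,Y_s)$ and
\begin{equation}\label{res}
R:=-\psi_t+\lambda Lw+|\sigma^TD\psi+\tau^TDw|^2
+\eps\big(\phi\cdot D\psi+\tr(\sigma\sigma^TD^2\psi)\big).
\end{equation}

\begin{lem}\label{mart}
Let $Q\subseteq(0,\infty)\times\R^n$ be open, and let $\psi$ be bounded on
$[0,T]\times\R^n$ for every $T$. If $R\le0$ in $Q\times\R^m$ and
$v^\eps\le\psi^\eps$ on $\partial Q\times\R^m$, then $v^\eps\le\psi^\eps$ in
$Q\times\R^m$. The same holds with the three inequalities reversed.
\end{lem}

\begin{proof}
Let $(t,x)\in Q$ and let $\rho\le t$ be the exit time of $(t-s,X_s)$ from $Q$. The
process $M_{s\wedge\rho}$ is bounded, so by \eqref{ito} it is a supermartingale. By
the strong Markov property,
\[
e^{v^\eps(t,x,y)/\eps}=E\big[e^{v^\eps(t-\rho,X_\rho,Y_\rho)/\eps}\big]
\le E[M_\rho]\le M_0=e^{\psi^\eps(t,x,y)/\eps}.
\]
In the reversed case $M_{s\wedge\rho}$ is a submartingale.
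\end{proof}

\subsection{Correctors}
In view of \eqref{res}, we look for functions $w$ that make $G_\lambda[f,w]$ nearly
constant.

\begin{defn}
Periodic functions $w^\eps\in C^2(\R^m)$ are \emph{correctors} for $f\in\cF$, with
constant $c$, if
\[
\sup_{\eps}\big(\|w^\eps\|+\|Dw^\eps\|\big)<\infty
\qquad\text{and}\qquad
G_\lambda[f,w^\eps]\to c\ \text{ uniformly as }\eps\to0.
\]
\end{defn}

In each regime we shall construct correctors and identify their constant, denoted by
$\cH(f)$. The effective Hamiltonian is
\begin{equation}\label{Hbar}
\bar H(x,p):=\cH\big(\sigma^T(x,\cdot)p\big).
\end{equation}
For $f=\sigma^T(x,\cdot)p$, the descriptions of $\cH(f)$ in Propositions
\ref{p:crit}, \ref{p:super} and \ref{p:sub} are exactly the definitions of
$\bar H(x,p)$ in \cite{BCG}.

We shall use the elementary maximum principle
\begin{equation}\label{mp}
G_\lambda[f,w]\le G_\lambda[f,w']\qquad\text{at any maximum point of }w-w'.
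\end{equation}
Comparing $w$ with $0$ at its maximum and at its minimum, we get
\begin{equation}\label{bounds}
\min G_\lambda[f,w]\le\|f\|^2,\qquad \max G_\lambda[f,w]\ge\min|f|^2 .
\end{equation}

\section{The critical case: $\alpha=2$}\label{s:crit}

Here $\lambda=1$. We solve the equation for every $\lambda>0$, since this will also
serve in the subcritical case.

\begin{lem}\label{eigen}
For $f\in\cF$ and $\lambda>0$ there are $c_\lambda\in[0,\|f\|^2]$ and a periodic
$w_\lambda\in C^2(\R^m)$ such that $w_\lambda(0)=0$ and
$G_\lambda[f,w_\lambda]=c_\lambda$.
\end{lem}

\begin{proof}
For positive $g\in C^2$, differentiation gives
\[
g\,G_\lambda[f,\lambda\log g]=\lambda^2Lg+2\lambda(\tau f)\cdot Dg+|f|^2g .
\]
The right side is linear in $g$. By Theorem \ref{linear}(i) it equals $c_\lambda g$
for some constant $c_\lambda$ and some positive periodic $g$ with $g(0)=1$. Take
$w_\lambda=\lambda\log g$. The bounds on $c_\lambda$ follow from \eqref{bounds}.
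\end{proof}

\begin{prop}\label{p:crit}
Let $\alpha=2$ and $f\in\cF$. There is exactly one constant $c=:\cH(f)$ for which
$c-Lw-|f+\tau^TDw|^2=0$ has a periodic viscosity solution, and $f$ has correctors
with this constant.
\end{prop}

\begin{proof}
Take $c=c_1$ and $w^\eps=w_1$. If $w$ is a periodic viscosity solution with constant
$c'$, use $w_1$ as a test function at a maximum and at a minimum of $w-w_1$. This
gives $c'\le c_1$ and $c'\ge c_1$.
\end{proof}

\section{The supercritical case: $\alpha>2$}\label{s:super}

Here $\lambda\ge1$ and $\lambda\to\infty$. Let $\mu$ be the invariant probability
measure on the torus $\T^m$ of the diffusion generated by $L$.

\begin{prop}\label{p:super}
Let $\alpha>2$. Every $f\in\cF$ has correctors with constant
$\cH(f):=\int_{\T^m}|f|^2\,d\mu$.
\end{prop}

\begin{proof}
Theorem \ref{linear}(ii) gives a constant $c$ and a periodic $\chi\in C^2$ with
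$L\chi+|f|^2=c$. Integration against $\mu$ shows that $c=\cH(f)$. For
$w^\eps=\chi/\lambda$ we have $G_\lambda[f,w^\eps]=c+O(1/\lambda)$.
\end{proof}

\section{The subcritical case: $\alpha<2$}\label{s:sub}

Here $\lambda\le1$ and $\lambda\to0$. We use the functions $w_\lambda$ of Lemma
\ref{eigen}.

\begin{lem}\label{lip}
For every $f\in\cF$ there is $K$ such that $\|Dw_\lambda\|\le K$ for all
$0<\lambda\le1$.
\end{lem}

\begin{proof}
Write $w=w_\lambda$. Let $K\ge1$, and suppose that $w(y)-w(z)-K|y-z|$ is positive
somewhere. By periodicity it has a maximum point $(y,z)$, and $d:=|y-z|>0$. At this
point $Dw(y)=Dw(z)=:q$ with $|q|=K$, and
\begin{equation}\label{hess}
\xi\cdot D^2w(y)\xi-\zeta\cdot D^2w(z)\zeta\le\frac Kd\,|\xi-\zeta|^2
\qquad\text{for all }\xi,\zeta\in\R^m .
\end{equation}
With this $q$ fixed, put $F:=|f+\tau^Tq|^2+\lambda b\cdot q-c_\lambda$. The equation
for $w$ says that $\lambda\tr(\tau\tau^TD^2w)=-F$ at $y$ and at $z$. For any $k>0$,
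\begin{gather*}
F(z)\ge\theta K^2-CK,\qquad |F(y)-F(z)|\le CK^2d,\\
|\tau(y)-(1+kd)\tau(z)|^2\le C(1+k)^2d^2,
\end{gather*}
where the matrix norm is the Euclidean one and $C$ depends only on $f,b,\tau$. Apply
\eqref{hess} to corresponding columns of $\tau(y)$ and $(1+kd)\tau(z)$, sum over the
columns, and multiply by $\lambda\le1$. We obtain
\[
(1+kd)^2F(z)-F(y)\le C(1+k)^2Kd .
\]
If $K\ge2C/\theta$, then $F(z)\ge\theta K^2/2$, so the left side is at least
$(k\theta-C)K^2d$. The choice $k=(C+1)/\theta$ now gives $K\le C(1+k)^2$. Hence any
$K$ larger than $1$, $2C/\theta$ and $C(1+k)^2$ is a Lipschitz constant for $w$.
\end{proof}

\begin{prop}\label{p:sub}
Let $\alpha<2$ and $f\in\cF$. There is exactly one constant $c=:\cH(f)$ for which
$c-|f+\tau^TDw|^2=0$ has a periodic viscosity solution, and $f$ has correctors with
this constant.
\end{prop}

\begin{proof}
By Lemma \ref{lip} and the Arzel\`a--Ascoli theorem, any sequence $\lambda\to0$ has
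a subsequence along which $c_\lambda\to c$ and $w_\lambda\to w$ uniformly, with $w$
periodic and $K$-Lipschitz. By Lemma \ref{visc}(i), $w$ is a viscosity solution with
constant $c$.

Let $w'$ be any periodic viscosity solution, with constant $c'$. At a maximum point
of $w(y)-w'(z)-|y-z|^2/(2\eta)$, the vector $q=(y-z)/\eta$ satisfies $|q|\le K$ and
\[
c\le|f(y)+\tau^T(y)q|^2,\qquad c'\ge|f(z)+\tau^T(z)q|^2 .
\]
Since $|y-z|\le K\eta$, letting $\eta\to0$ gives $c\le c'$. Exchanging $w$ and $w'$,
which does not affect the bound on $q$, gives $c'\le c$. So the constant is unique,
the whole family $c_\lambda$ converges to it, and $w^\eps=w_\lambda$ are correctors.
\end{proof}

\section{Properties of $\bar H$ and the comparison principle}\label{s:comp}

From now on we use only the existence of correctors, so the regimes need not be
distinguished.

\begin{prop}\label{convex}
The function $\cH$ is convex on $\cF$, and $\min|f|^2\le\cH(f)\le\|f\|^2$. Moreover,
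for $0<\kappa<1$ and $x,z,p,q\in\R^n$,
\begin{equation}\label{key}
\bar H(x,p)-\kappa\bar H(z,q/\kappa)\le
\frac{\|\sigma^T(x,\cdot)p-\sigma^T(z,\cdot)q\|^2}{1-\kappa}.
\end{equation}
\end{prop}

\begin{proof}
The bounds follow from \eqref{bounds}. Let $f=\kappa f_1+(1-\kappa)f_2$, and let
$w^\eps,w_1^\eps,w_2^\eps$ be correctors for $f,f_1,f_2$. At a maximum point of
$w^\eps-\kappa w_1^\eps-(1-\kappa)w_2^\eps$, \eqref{mp} and the joint convexity of
$G_\lambda$ give
\[
G_\lambda[f,w^\eps]\le\kappa G_\lambda[f_1,w_1^\eps]+(1-\kappa)G_\lambda[f_2,w_2^\eps].
\]
Letting $\eps\to0$ proves convexity. For \eqref{key}, take $f=\sigma^T(x,\cdot)p$
and $f_1=\sigma^T(z,\cdot)q/\kappa$, and use $\cH(f_2)\le\|f_2\|^2$.
\end{proof}

A convex function with values in $[0,4a^2]$ on a ball of radius $2a$ is
$4a$-Lipschitz on the concentric ball of radius $a$. Applying this to $\cH$, we see
that $\bar H$ is continuous and
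\begin{equation}\label{Hlip}
|\bar H(x,p)-\bar H(z,p)|\le C|p|^2|x-z| .
\end{equation}

\begin{thm}\label{comp}
Let $u$ and $v$ be bounded on $[0,T]\times\R^n$. Suppose that $u$ is an upper
semicontinuous subsolution and $v$ a lower semicontinuous supersolution of
$v_t-\bar H(x,Dv)=0$ in $(0,T)\times\R^n$. If $u(0,\cdot)\le v(0,\cdot)$, then
$u\le v$ in $[0,T)\times\R^n$.
\end{thm}

\begin{proof}
Suppose not, and write $\langle x\rangle=(1+|x|^2)^{1/2}$. We can fix $\kappa<1$
close to $1$ and $\gamma>0$ so that, for all small $\delta>0$, the maximum of
\[
u(t,x)-\kappa v(t,x)-\frac{\gamma}{T-t}-\delta\langle x\rangle
\]
exceeds $(1-\kappa)\|v\|$. It is then not attained at $t=0$. Let $(t,x,s,z)$ maximise
\[
u(t,x)-\kappa v(s,z)-\frac{\gamma}{T-t}-\delta\langle x\rangle
-\frac{|x-z|^2+|t-s|^2}{2\eta}.
\]
By Lemma \ref{visc}(ii), $|x-z|^2/\eta\to0$ as $\eta\to0$, and $0<t,s<T$ for small
$\eta$. With $q=(x-z)/\eta$ and $p=q+\delta x/\langle x\rangle$, the viscosity
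inequalities are
\[
\frac{\gamma}{(T-t)^2}+\frac{t-s}{\eta}\le\bar H(x,p),\qquad
\frac{t-s}{\eta}\ge\kappa\bar H(z,q/\kappa).
\]
Subtract them and use \eqref{key}. Since $\sigma$ is bounded and Lipschitz,
\[
\frac{\gamma}{T^2}\le\frac{C}{1-\kappa}\Big(\frac{|x-z|^2}{\eta}+\delta\Big)^2 .
\]
Letting $\eta\to0$ and then $\delta\to0$, we reach a contradiction.
\end{proof}

\section{The convergence result}\label{s:conv}

For $t\ge0$ and $x\in\R^n$, define the relaxed semilimits
\[
\bar v(t,x):=\limsup_{\substack{\eps\to0\\(t',x')\to(t,x)}}\sup_y v^\eps(t',x',y),
\qquad
\underline v(t,x):=\liminf_{\substack{\eps\to0\\(t',x')\to(t,x)}}\inf_y v^\eps(t',x',y).
\]
They are bounded, $\bar v$ is upper semicontinuous, $\underline v$ is lower
semicontinuous, and $\underline v\le\bar v$.

\begin{thm}\label{main}
Under the assumptions of Section \ref{s:model}, let $\alpha>0$ and let $\bar H$ be
given by \eqref{Hbar}. Then:
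\begin{enumerate}
\item[i)] $\bar v$ is a subsolution and $\underline v$ is a supersolution of
\eqref{limit}, initial condition included;
\item[ii)] problem \eqref{limit} has a unique bounded viscosity solution $v$, and
$v^\eps\to v$ locally uniformly in $(t,x)\in[0,\infty)\times\R^n$ and uniformly in
$y\in\R^m$.
\end{enumerate}
Uniqueness also holds on every finite time interval $[0,T)$.
\end{thm}

\begin{proof}
\emph{Step 1 (Initial condition).} Given $\bar x$ and $\eta>0$, choose a smooth
$\zeta\ge h$, constant outside a ball, with $\zeta(\bar x)\le h(\bar x)+\eta$. For
$\psi=\zeta(x)+Ct$ and $w=0$ we have $R\le0$ for all $\eps\le1$, if $C$ is large.
Lemma \ref{mart} with $Q=(0,\infty)\times\R^n$ gives $v^\eps\le\zeta+Ct$. Hence
$\bar v(0,\cdot)\le h$. Using $\zeta\le h$ and $\psi=\zeta-Ct$, we get
$\underline v(0,\cdot)\ge h$ in the same way.

\smallskip
\emph{Step 2 (Equation).} Let $\psi$ be smooth and bounded, and let $\bar v-\psi$
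have a strict local maximum, equal to $0$, at $(\bar t,\bar x)$ with $\bar t>0$. Put
$\bar p=D\psi(\bar t,\bar x)$, and suppose that
\begin{equation}\label{contra}
\psi_t(\bar t,\bar x)>\bar H(\bar x,\bar p).
\end{equation}
Let $w^\eps$ be correctors for $f=\sigma^T(\bar x,\cdot)\bar p$, and put
$\psi^\eps=\psi+\eps^{\alpha/2}w^\eps$. Then $\psi^\eps\to\psi$ uniformly. Let $Q$
be a ball of small radius $a$ centred at $(\bar t,\bar x)$. Since $Dw^\eps$ is
uniformly bounded, replacing $\sigma^TD\psi$ by $f$ in \eqref{res} costs $O(a)$,
uniformly in $\eps$. Thus, uniformly in $Q\times\R^m$,
\[
R=-\psi_t(\bar t,\bar x)+\bar H(\bar x,\bar p)+O(a)+o(1)\qquad\text{as }\eps\to0.
\]
Fix $a$ so small that $R\le0$ in $Q\times\R^m$ for small $\eps$, and that
$\bar v-\psi\le-2\eta$ on $\partial Q$ for some $\eta>0$. By the compactness of
$\partial Q$ and the definition of $\bar v$, for small $\eps$ we have
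\[
v^\eps\le\psi^\eps-\eta\qquad\text{on }\partial Q\times\R^m .
\]
Lemma \ref{mart}, applied to $\psi-\eta$, extends this inequality to $Q\times\R^m$.
Therefore $\bar v(\bar t,\bar x)\le\psi(\bar t,\bar x)-\eta$, which is false. So
\eqref{contra} is impossible, and $\bar v$ is a subsolution. The same argument with
all inequalities reversed shows that $\underline v$ is a supersolution. This proves
i).

\smallskip
\emph{Step 3 (Conclusion).} Theorem \ref{comp}, for arbitrary $T$, gives
$\bar v\le\underline v$. So $v:=\bar v=\underline v$ is a bounded continuous
solution of \eqref{limit}, and uniqueness follows from the same theorem. Finally,
$v^{\eps_k}(t_k,x_k,y_k)\to v(t,x)$ whenever $\eps_k\to0$ and $(t_k,x_k)\to(t,x)$,
for arbitrary $y_k$. This is the asserted uniform convergence.
\end{proof}

\section{The large deviation principle}\label{s:ldp}

We now deduce \cite[Theorem 7.1]{BCG}. As in that theorem, we assume that
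$|\sigma^T(x,y)p|^2\ge\nu|p|^2$ for some $\nu>0$ and all $x,y,p$. Define
\begin{gather*}
\bar L(x,q):=\sup_{p}\{p\cdot q-\bar H(x,p)\},\qquad
S_t(\xi):=\int_0^t\bar L(\xi,\dot\xi)\,ds,\\
I(x;x_0,t):=\inf\{S_t(\xi):\ \xi\text{ absolutely continuous},\
\xi(0)=x_0,\ \xi(t)=x\}.
\end{gather*}
By Proposition \ref{convex}, $\bar H$ is convex in $p$ and
$\nu|p|^2\le\bar H\le C|p|^2$. Hence $\bar H$ is the conjugate of $\bar L$, the
supremum above may be restricted to $|p|\le|q|/\nu$, and
$|q|^2/(4C)\le\bar L\le|q|^2/(4\nu)$. With \eqref{Hlip} we get
\begin{equation}\label{Llip}
|\bar L(x,q)-\bar L(x',q')|\le C\big(a^2|x-x'|+a|q-q'|\big)
\qquad\text{if }|q|,|q'|\le a .
\end{equation}

\begin{thm}\label{ldp}
Fix $t>0$ and $(X_0,Y_0)=(x_0,y_0)$. The laws of $X_t$ satisfy the large deviation
principle with speed $1/\eps$ and good rate function $I=I(\cdot\,;x_0,t)$. For every
open set $B\subseteq\R^n$,
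\[
\lim_{\eps\to0}\eps\log P(X_t\in B)=-\inf_B I .
\]
\end{thm}

\begin{proof}
Write $v^h$ for the solution of \eqref{limit} with initial datum $h$.

\smallskip
\emph{Step 1 (Large deviations).} Take $\psi=\pm x_i+Ct$ and $w=0$ in \eqref{ito}.
For large $C$ we have $R\le0$, so the positive process $M$ is a supermartingale.
Chebyshev's inequality gives
\[
P\big(\max_i|X_t^i-x_0^i|\ge a\big)\le2n\,e^{(Ct-a)/\eps},
\]
so the laws are exponentially tight. By Theorems \ref{main} and \ref{bryc}, they
satisfy the large deviation principle with the good rate function
$J(x)=\sup_h\{h(x)-v^h(t,x_0)\}$.

\smallskip
\emph{Step 2 (A formula for $v^h$).} In this step $t$ is variable. We show that
$v^h$ equals
\[
V(t,x):=\sup\{h(\xi(t))-S_t(\xi):\ \xi(0)=x\}.
\]
Clearly $h\le V\le\|h\|$, and concatenation of curves gives
\begin{equation}\label{dpp}
V(t,x)=\sup\{V(t-s,\xi(s))-S_s(\xi):\ \xi(0)=x\},\qquad 0\le s\le t.
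\end{equation}
In both suprema, curves of action greater than $2\|h\|$ do worse than the constant
curve and may be discarded. The others satisfy $|\xi(s)-x|\le C\sqrt s$. In
particular, the semicontinuous envelopes $V^*$ and $V_*$ equal $h$ at $t=0$.

Let a smooth $\psi$ touch $V^*$ from above at $(\bar t,\bar x)$, $\bar t>0$, and
suppose that $\psi_t-\bar H(x,D\psi)\ge\eta>0$ near this point. Along curves staying
near it,
\[
\frac{d}{ds}\psi(t-s,\xi(s))\le-\psi_t+\bar H(\xi,D\psi)+\bar L(\xi,\dot\xi)
\le\bar L(\xi,\dot\xi)-\eta .
\]
For a small fixed $s>0$, \eqref{dpp} then gives $V\le\psi-\eta s$ near
$(\bar t,\bar x)$, which is impossible. So $V^*$ is a subsolution.

If $\psi$ touches $V_*$ from below at $(\bar t,\bar x)$, use straight lines of
velocity $q$ in \eqref{dpp}, at points tending to $(\bar t,\bar x)$ along which
$V\to V_*(\bar t,\bar x)$. For small $s$ this gives
\[
\psi(\bar t,\bar x)\ge\psi(\bar t-s,\bar x+sq)-s\bar L(\bar x,q)+o(s).
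\]
Thus $\psi_t\ge D\psi\cdot q-\bar L(\bar x,q)$ at $(\bar t,\bar x)$ for every $q$,
and $V_*$ is a supersolution. Theorem \ref{comp} yields $V^*\le v^h\le V_*$, that
is, $v^h=V$.

\smallskip
\emph{Step 3 (The rate function).} If $\xi$ joins $x_0$ to $x$ and $|x'-x|\le1$,
then $\xi(s)+s(x'-x)/t$ joins $x_0$ to $x'$. By \eqref{Llip}, its action exceeds
$S_t(\xi)$ by at most $C_t(1+S_t(\xi))|x'-x|$. Since $I(x)\le|x-x_0|^2/(4\nu t)$, it
follows that $I$ is continuous.

By Step 2, $v^h(t,x_0)=\sup(h-I)$, so $J\le I$. As in \cite{BCG}, the bounded
continuous function $h=\min\{I,I(x)\}$ gives $J(x)\ge I(x)$. Hence $J=I$. For open
$B$, continuity gives $\inf_BI=\inf_{\bar B}I$, so the upper and lower large
deviation bounds coincide.
\end{proof}

\appendix

\section{Classical results}\label{a:tools}

\begin{thm}\label{linear}
Let $A=\tr(a_2D^2)+a_1\cdot D+a_0$ have periodic Lipschitz coefficients on $\R^m$,
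with $a_2$ symmetric and uniformly positive definite.
\begin{enumerate}
\item[(i)] There are $c\in\R$ and a positive periodic $g\in C^2$ with $Ag=cg$.
\item[(ii)] If $a_0=0$, then for every periodic Lipschitz $F$ there are $c\in\R$ and
a periodic $\chi\in C^2$ with $A\chi+F=c$.
\end{enumerate}
\end{thm}

For $k>\max a_0$, Schauder theory and the strong maximum principle
\cite[Chapters 3 and 6]{GT} show that $(k-A)^{-1}$ is compact on $C^{0,1/2}(\T^m)$,
takes values in $C^{2,1/2}(\T^m)$, and maps nonzero nonnegative functions to positive
ones. Then (i) is the Krein--Rutman theorem \cite{KR}. Part (ii) is the Fredholm
alternative: the kernel of $A$ consists of the constants, so its range has
codimension one, and by the maximum principle the range does not contain $1$.

The next two facts are from \cite[Section 6 and Lemma 3.1]{CIL}.

\begin{lem}\label{visc}
\begin{enumerate}
\item[(i)] Let $w_k$ be viscosity solutions of continuous degenerate elliptic
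equations $F_k(y,Dw_k,D^2w_k)=0$. If $w_k\to w$ and $F_k\to F$ locally uniformly,
then $w$ is a viscosity solution of $F(y,Dw,D^2w)=0$.
\item[(ii)] Let $\Phi(\xi,\zeta)$ be upper semicontinuous and bounded above. Suppose
that $(\xi_\eta,\zeta_\eta)$ maximises $\Phi-|\xi-\zeta|^2/(2\eta)$ and stays in a
compact set as $\eta\to0$. Then $|\xi_\eta-\zeta_\eta|^2/\eta\to0$, and every cluster
point is of the form $(\xi,\xi)$ and maximises $\Phi$ on the diagonal.
\end{enumerate}
\end{lem}

The last result is Bryc's theorem \cite[Theorem 4.4.2]{DZ}.

\begin{thm}\label{bryc}
Let $P_\eps$ be exponentially tight probability measures on $\R^n$. Suppose that
$\Lambda_h=\lim_{\eps\to0}\eps\log\int e^{h/\eps}\,dP_\eps$ exists for every
$h\in BC(\R^n)$. Then $P_\eps$ satisfies the large deviation principle with the good
rate function $\sup_{h\in BC(\R^n)}\{h(x)-\Lambda_h\}$.
\end{thm}

\section{Formulas for $\bar H$}\label{a:formulas}

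The convergence theorems of \cite{BCG} also refer to representation formulas for
$\bar H$. These follow from Lemma \ref{eigen}. Let $f=\sigma^T(x,\cdot)p$ and
$0<\lambda\le1$, and consider
\[
dZ=(\lambda b+2\tau f-2\tau\beta)\,ds+\sqrt{2\lambda}\,\tau\,dW,
\qquad \ell_s:=|f(Z_s)|^2-|\beta_s|^2 .
\]
The coefficients are evaluated at $Z_s$, and the control $\beta$ is progressively
measurable and square integrable on bounded time intervals. By It\^o's formula, the
drift of $w_\lambda(Z_s)$ is $c_\lambda-\ell_s-|\beta_s+\tau^TDw_\lambda|^2$. The
square vanishes for the feedback $\beta=-\tau^TDw_\lambda$. Hence, for any starting
point,
\begin{equation}\label{control}
\begin{aligned}
\Big|\sup_\beta E\int_0^t\ell_s\,ds-c_\lambda t\Big|&\le2\|w_\lambda\|,\\
\Big|\sup_\beta E\int_0^\infty e^{-\delta s}\ell_s\,ds-\frac{c_\lambda}{\delta}\Big|
&\le2\|w_\lambda\|,
\end{aligned}
\end{equation}
and the feedback achieves the lower bounds.

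For $\alpha=2$, take $\lambda=1$. Then \eqref{control} gives
\[
\bar H(x,p)=\lim_{t\to\infty}\frac1t\sup_\beta E\int_0^t\ell_s\,ds
=\lim_{\delta\to0}\delta\sup_\beta E\int_0^\infty e^{-\delta s}\ell_s\,ds .
\]
Integrating the drift against the invariant measure $\tilde\mu$ of the feedback
process gives $\bar H(x,p)=\int(|f|^2-|\tau^TDw_1|^2)\,d\tilde\mu$. For $\beta=0$,
the process $\exp\big(w_1(Z_t)+\int_0^t(|f(Z_s)|^2-c_1)\,ds\big)$ is a martingale, so
\[
\bar H(x,p)=\lim_{t\to\infty}\frac1t\log E\exp\int_0^t|f(Z_s)|^2\,ds .
\]

For $\alpha<2$, fix $\delta$ and let $\lambda\to0$. By Gronwall's lemma, for each
control $Z$ converges in probability, locally uniformly in time, to the solution of
$\dot Z=2\tau(f-\beta)$. The convergence is uniform over controls with a common
bound, and by Lemma \ref{lip} the feedbacks have such a bound. So the second estimate
in \eqref{control} holds for this deterministic system, with $\cH(f)$ in place of
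$c_\lambda$ and $2\sup_{\lambda\le1}\|w_\lambda\|$ on the right. Random controls
give no advantage there, and therefore
\[
\bar H(x,p)=\lim_{\delta\to0}\delta\sup_\beta\int_0^\infty e^{-\delta s}\ell_s\,ds,
\]
uniformly in the starting point.

\end{document}
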